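\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\Pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ff}{\varphi}
\newcommand{\ix}[1]{\langle #1\rangle}

\begin{document}
\title[First-passage times for triangular arrays]
{First-passage times for triangular arrays: the optimal rate without boundedness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that a random walk, built from a row of a triangular array of independent centred random variables, stays above a small moving boundary. For increments bounded by $r_n$ and boundaries bounded by $g_n^*$, Denisov, Sakhanenko and Wachtel approximated this probability with relative error $O((r_n+g_n^*)^{2/3})$. We replace the exponent $2/3$ by the optimal exponent $1$ and remove the boundedness assumption. For increments with finite variances we obtain an approximation whose relative error is linear in $g_n^*$ and in a weighted Lyapunov fraction. It shows exactly which Lindeberg arrays have the Brownian asymptotics. For identically distributed increments it proves the conjecture of Denisov, Tarasov and Wachtel that the Berry--Esseen bound for walks conditioned to stay positive is linear in the Lyapunov ratio.
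\end{abstract}

\maketitle

\section{Introduction and the main result.}
\subsection{Introduction}
For every $n\ge1$ let $X_{1,n},\dots,X_{n,n}$ be independent random variables with
\begin{equation}\label{i1}
\E X_{k,n}=0\quad(1\le k\le n),\qquad \sum_{k=1}^n\E X_{k,n}^2=1.
\end{equation}
We allow a deterministic starting point $x\ge0$, which may depend on $n$, and treat it as an additional increment $X_{0,n}:=x$. Given real numbers $g_{1,n},\dots,g_{n,n}$, put
\begin{gather*}
S_{k,n}:=X_{0,n}+\dots+X_{k,n},\qquad Z_{k,n}:=S_{k,n}-g_{k,n},\qquad g_n^*:=\max_{1\le k\le n}|g_{k,n}|,\\
T_n:=\inf\{k\ge1:Z_{k,n}\le0\},\qquad E_n:=\E[Z_{n,n};T_n>n].
\end{gather*}
We are interested in $\Pr(T_n>n)$ and in the law of $Z_{n,n}$ on the event $\{T_n>n\}$.

Let $x=0$ and $g_n^*\to0$. For arrays obtained by normalising a single sequence which satisfies the Lindeberg condition, Denisov, Sakhanenko and Wachtel \cite{DSW18} proved that
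\begin{equation}\label{i2}
\Pr(T_n>n)\sim\sqrt{\frac2\pi}\,E_n.
\end{equation}
(Sakhanenko \cite{Sak23} has since treated symmetric sequences without the Lindeberg condition.) In \cite{DSW20} the same authors found that \eqref{i2} can fail for general Lindeberg arrays. They therefore assumed that
\begin{equation}\label{i3}
\max_{1\le k\le n}|X_{k,n}|\le r_n
\end{equation}
with deterministic $r_n$. Theorem 1 of \cite{DSW20} states that if $r_n+g_n^*\le1/24$, then $\Pr(T_n>n)\le4E_n$ and
\begin{equation}\label{i4}
\Big|\Pr(T_n>n)-\sqrt{\frac2\pi}\,E_n\Big|\le C(r_n+g_n^*)^{2/3}E_n.
\end{equation}
Throughout the paper $C$ and $c$ denote positive absolute constants, which may change from line to line.

A better rate is known for identically distributed increments and a constant boundary. If the increments have unit variance and third absolute moment $\beta$, then Denisov, Tarasov and Wachtel \cite{DTW24,DTW26} obtain a relative error $C\beta^3/\sqrt n$. In \cite{DTW26} they conjecture that $\beta^3$ can be replaced by $\beta$.

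For non-identically distributed increments and $g_n^*=0$, Arak \cite{Arak} estimated the distance between $\Pr(T_n>n)$ and its Brownian counterpart by weighted sums of third moments. His bound does not give \eqref{i2}: when the walk starts near the boundary, that distance is in general of the same order as the probability.

Three questions remain. What is the right exponent in \eqref{i4}? For which Lindeberg arrays does \eqref{i2} hold? What replaces \eqref{i2} for the other ones? We answer all three by means of one inequality, which also proves the conjecture from \cite{DTW26}.

\subsection{Main result}
Define
\begin{equation}\label{i5}
L_n:=\sum_{k=1}^n\E\Big[X_{k,n}^2\min\Big(1,\frac{|X_{k,n}|}{d_{k,n}}\Big)\Big],
\qquad
d_{k,n}^2:=\min\Big(\sum_{j=1}^k\E X_{j,n}^2,\ \sum_{j=k}^n\E X_{j,n}^2\Big).
\end{equation}
Here and below, terms with $\E X_{k,n}^2=0$ are zero. Weights of this kind already occur in \cite{Arak}. Comparison with $\int_0^1t^{-1/2}dt$ gives $\sum_k\E X_{k,n}^2/d_{k,n}\le4$. Hence
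\begin{equation}\label{i6}
L_n\le4r\qquad\text{if}\quad\E|X_{k,n}|^3\le r\,\E X_{k,n}^2\quad\text{for }1\le k\le n.
\end{equation}
For the same reason, for every $\delta\in(0,1]$,
\[
\delta\sum_{k=1}^n\E[X_{k,n}^2;|X_{k,n}|>\delta]\le L_n\le4\delta+\sum_{k=1}^n\E[X_{k,n}^2;|X_{k,n}|>\delta].
\]
Thus \emph{$L_n\to0$ is equivalent to the Lindeberg condition.}

Let $\ff$ and $\Phi$ be the standard normal density and distribution function, and set
\[
h_y(z):=2\ff(y)z-\Phi(y+z)+\Phi(y-z).
\]
For $y,z\ge0$ one has
\begin{equation}\label{i7}
|h_y(z)|\le C\min(z^3,z),\qquad h_0(z)\ge c\min(z^3,z).
\end{equation}

\begin{theorem}\label{thm:main}
There exist absolute constants $\ee_0>0$ and $C$ with the following property. If \eqref{i1} holds and $L_n+g_n^*\le\ee\le\ee_0$, then, for all $x,y\ge0$,
\begin{equation}\label{i8}
\Big|\Pr(Z_{n,n}>y,T_n>n)-\sqrt{\frac2\pi}\,e^{-y^2/2}E_n+\Gamma_n(y)\Big|\le C\ee\,\Pr(T_n>n),
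\end{equation}
where
\[
\Gamma_n(y):=\sum_{k=0}^n\Pr(T_n\ge k)\,\E\big[h_y(X_{k,n});X_{k,n}>\sqrt\ee\,\big].
\]
In particular, $\sqrt{2/\pi}\,E_n-\Gamma_n(0)=(1+O(\ee))\Pr(T_n>n)$.
\end{theorem}

The term $\Gamma_n$ accounts for paths which leave the boundary by one large upward jump. For bounded arrays it vanishes, and we get \eqref{i4} with exponent $1$, together with an estimate for the endpoint.

\begin{corollary}\label{cor:bounded}
If $x=0$, \eqref{i3} holds and $r_n+g_n^*\le1/24$, then
\[
\sup_{y\ge0}\Big|\Pr(Z_{n,n}>y,T_n>n)-\sqrt{\frac2\pi}\,e^{-y^2/2}E_n\Big|\le C(r_n+g_n^*)E_n.
\]
\end{corollary}

For unbounded arrays we obtain necessary and sufficient conditions.

\begin{corollary}\label{cor:iff}
Assume the Lindeberg condition. Let $x=0$, $g_n^*\to0$ and $\Pr(T_n>n)>0$ for all $n$. Then $\limsup\Pr(T_n>n)/E_n\le\sqrt{2/\pi}$. Relation \eqref{i2} holds if and only if
\begin{equation}\label{i9}
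\sum_{k=1}^n\Pr(T_n\ge k)\,\E[X_{k,n};X_{k,n}>\delta]=o(E_n)\quad\text{for every }\delta>0.
\end{equation}
Furthermore, $\Pr(Z_{n,n}>y\mid T_n>n)\to e^{-y^2/2}$ for all $y\ge0$ if and only if
\begin{equation}\label{i10}
\sum_{k=1}^n\Pr(T_n\ge k)\,\Pr(X_{k,n}>\delta)=o(\Pr(T_n>n))\quad\text{for every }\delta>0.
\end{equation}
\end{corollary}

\subsection{Walks above a constant boundary.}
When $g_n^*=0$, the term $\Gamma_n$ can be estimated through third moments.

\begin{corollary}\label{cor:third}
Let $g_n^*=0$ and $\E|X_{k,n}|^3\le r\,\E X_{k,n}^2$ for $1\le k\le n$. Then, for all $x,y\ge0$,
\begin{multline*}
\Big|\Pr(S_{n,n}>y,T_n>n)-\Phi(y+x)+\Phi(y-x)-2\ff(y)\,\E[|S_{T_n,n}|;T_n\le n]\Big|\\
\le Cr\min(E_n,1).
\end{multline*}
\end{corollary}

Now let $\xi_1,\xi_2,\dots$ be independent and identically distributed, with $\E\xi_1=0$, $\E\xi_1^2=1$ and $\beta:=\E|\xi_1|^3<\infty$. Put $U_k:=\xi_1+\dots+\xi_k$ and $\tau_x:=\inf\{k\ge1:x+U_k\le0\}$.

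\begin{corollary}\label{cor:iid}
For all $n\ge1$ and $x,y\ge0$,
\begin{multline*}
\Big|\Pr(x+U_n>y,\tau_x>n)-\Phi\Big(\frac{y+x}{\sqrt n}\Big)+\Phi\Big(\frac{y-x}{\sqrt n}\Big)
-\sqrt{\frac2{\pi n}}\,e^{-y^2/2n}\,\E|x+U_{\tau_x}|\Big|\\
\le C\frac{\beta}{\sqrt n}\cdot\frac{\E|U_{\tau_x}|}{x+\sqrt n}.
\end{multline*}
In particular,
\[
\bigg|\frac{\Pr(\tau_0>n)}{\sqrt{2/(\pi n)}\,\E|U_{\tau_0}|}-1\bigg|
+\sup_{y\ge0}\Big|\Pr(U_n>y\sqrt n\mid\tau_0>n)-e^{-y^2/2}\Big|\le C\frac\beta{\sqrt n}.
\]
\end{corollary}

These are the main theorems of \cite{DTW26} and \cite{DTW24}, with $\beta$ in place of $\beta^3$.

\subsection{Discussion of the error term}
Corollary~\ref{cor:iff} shows that $\Gamma_n$ cannot be omitted from \eqref{i8}. The next two examples show that the remainder has the right order. In both, $\eta_1,\eta_2,\dots$ are independent and $\Pr(\eta_k=\pm1)=1/2$. The calculations are given in Section~\ref{sec:ex}.

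\begin{example}\label{ex:rate}
Let $x=0$, $r_n:=(n-3/4)^{-1/2}$, $X_{1,n}:=r_n\eta_1/2$ and $X_{k,n}:=r_n\eta_k$ for $k\ge2$. For the zero boundary,
\begin{equation}\label{e1}
\frac{\Pr(T_n>n)}{\sqrt{2/\pi}\,E_n}=1+\frac{r_n}{\sqrt{2\pi}}+O(r_n^2).
\end{equation}
If we change only the last point of the boundary to $g_{n,n}=-g_n^*\le-r_n$, then
\begin{equation}\label{e2}
\frac{\sqrt{2/\pi}\,E_n}{\Pr(T_n>n)}=1+\sqrt{\frac2\pi}\,g_n^*+O(r_n).
\end{equation}
Thus neither $r_n$ nor $g_n^*$ in Corollary~\ref{cor:bounded} can be replaced by a quantity of smaller order.
\hfill$\diamond$
\end{example}

\begin{example}\label{ex:weights}
Fix $t\in(0,1)$ and a small $\delta>0$, and put $s:=1-t-\delta^2$. Let $n=2N+1$ and $g_n^*=0$. Take $X_{k,n}:=\eta_k\sqrt{t/N}$ for $1\le k\le N$, $X_{N+1,n}:=\delta\eta_{N+1}$, and $X_{k,n}:=\eta_k\sqrt{s/N}$ for $k>N+1$. As $\delta\to0$,
\begin{equation}\label{e3}
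\lim_{x\downarrow0}\lim_{N\to\infty}\frac{\Pr(T_n>n)}{\sqrt{2/\pi}\,E_n}-1
\sim\frac{\delta^3}{6\sqrt{2\pi t(1-t)}\,(1+\sqrt{1-t})},
\end{equation}
while $\lim_NL_n\sim\delta^3/\sqrt{\min(t,1-t)}$. Since $\Gamma_n(0)\ge0$, the left-hand side of \eqref{i8} at $y=0$ is in this regime at least $cL_n\Pr(T_n>n)$, with $c$ independent of $t$. So the weights in \eqref{i5} have the correct order at every point of the time interval.
\hfill$\diamond$
\end{example}

\section{Proofs.}
Up to the time when half of the variance is used, we apply Lindeberg's method to an odd solution of the heat equation. After that time we use the reflection identity of \cite{DTW24}. Both steps need a sharp bound for the overshoot of the boundary. This is the main difficulty, since renewal theory is not available. We obtain the bound in Lemma~\ref{L:over}, by selecting maximal time intervals on which the walk is far from Gaussian. The use of positive association and of the first passage above a small level comes from \cite{DSW18,DSW20}. The time reversal in Lemma~\ref{L:ball} is a standard device, used also in \cite{DTW26}.

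We fix $n$ and omit it from the subscripts. Write $\gamma:=g_n^*\le\ee$, $P:=\Pr(T>n)$ and
\begin{gather*}
\sigma_k^2:=\E X_k^2,\qquad t_k:=\sum_{j=1}^k\sigma_j^2,\qquad s_k:=1-t_k,\qquad d_k^2=t_k\wedge s_{k-1},\\
\lambda_k(b):=\E[X_k^2;|X_k|>b],\qquad\psi_k(b):=\E[X_k^2\min(1,|X_k|/b)],\qquad\ell_k:=\psi_k(d_k).
\end{gather*}
Then $\sum_k\ell_k\le\ee$, $\sigma_k\le d_k\le1$, and
\begin{equation}\label{a1}
\lambda_k(b)\le\psi_k(b)\le\ell_k\max(1,d_k/b),\qquad\sigma_k^3\le3d_k\ell_k.
\end{equation}
The last inequality follows from $\lambda_k(\sigma_k/2)\ge3\sigma_k^2/4$. By the definition of $T$,
\begin{equation}\label{a2}
S_{k-1}\ge-\gamma\ \text{ on }\{T\ge k\},\qquad|S_T|\le|X_T|+\gamma\ \text{ on }\{T\le n\}.
\end{equation}
All constants implied by $O(\cdot)$ in the proof of Theorem~\ref{thm:main} are absolute.

We use two classical results. The first is the Berry--Esseen inequality in the following form, see \cite[Chapter V, \S3]{Petrov}. If $Y_j$ are independent and centred, with total variance $V>0$, then
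\begin{equation}\label{BE}
\sup_z\Big|\Pr\Big(\sum_jY_j\le z\Big)-\Phi\Big(\frac z{\sqrt V}\Big)\Big|
\le\frac{C_0}V\sum_j\E\Big[Y_j^2\min\Big(1,\frac{|Y_j|}{\sqrt V}\Big)\Big],
\end{equation}
where $C_0$ is an absolute constant. The second is Harris' inequality \cite{EPW}: two square-integrable, coordinatewise non-decreasing functions of independent random variables have non-negative covariance.

\subsection{Some estimates for survival probabilities}
The first lemma concerns an arbitrary walk. It will be applied to time reversals of $\{S_k\}$.

\begin{lemma}\label{L:dini}
Let $Y_1,\dots,Y_N$ be independent and centred, with finite $V_j:=\sum_{i\le j}\E Y_i^2$. For $b>0$ put $M_j:=b+Y_1+\dots+Y_j$ and $\tau:=\inf\{j\ge1:M_j\le0\}$. Let $b_j$ be the smallest of the numbers $2^qb$, $q=0,1,\dots$, with $b_j^2\ge V_j$, and let $c_j:=b^{1/4}b_j^{3/4}$. There is an absolute constant $\delta_0>0$ such that
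\[
D:=\sum_{j=1}^N\frac{\E[Y_j^2;|Y_j|>c_j]}{c_jb_j}\le\delta_0
\qquad\text{implies}\qquad
\E\big[M_N+\sqrt{V_N};\tau>N\big]\le Cb.
\]
\end{lemma}
\begin{proof}
If $b_j>b$, then $V_j>b_j^2/4$ and $\sum_{i\le j}\E[Y_i^2;|Y_i|>c_i]\le\delta_0b_j^2\le4\delta_0V_j$. So the right-hand side of \eqref{BE} for $Y_1,\dots,Y_j$ is at most $C_0(2(b/b_j)^{1/4}+4\delta_0)$. This is less than $1/20$ if $\delta_0$ is small and $b_j\ge C_1b$ with a large absolute constant $C_1$. In that case $\Pr(M_j>\sqrt{V_j})\ge1/10$, and so $\E M_j^+\ge b_j/20$. Since always $\E M_j^+\ge b$, we have $\E M_j^+\ge b_j/C_2$ for all $j$, where $C_2:=\max(C_1,20)$.

Put $e:=\E[M_N;\tau>N]$. The sequence $M_j\ind{\tau>j}$ is a submartingale. By Harris' inequality,
\[
\Pr(\tau\ge j)\,\E M_j^+\le\E[M_j^+;\tau\ge j]=\E[M_j;\tau>j]\le e.
\]
Therefore
\begin{equation}\label{a3}
\Pr(\tau\ge j)\le C_2e/b_j.
\end{equation}
It follows that $\Pr(b_\tau\ge z,\tau\le N)\le\min(1,C_2e/z)$ for $z>0$. Integration gives $\E[b_\tau^{3/4};\tau\le N]\le4(C_2e)^{3/4}$. By optional stopping and $|M_\tau|\le|Y_\tau|$,
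\begin{align*}
e=b+\E[|M_\tau|;\tau\le N]
&\le b+\E[c_\tau;\tau\le N]+\sum_j\Pr(\tau\ge j)\,\E[|Y_j|;|Y_j|>c_j]\\
&\le b+4b^{1/4}(C_2e)^{3/4}+C_2\delta_0e.
\end{align*}
If $C_2\delta_0\le1/2$, this forces $e\le Cb$. It remains to use \eqref{a3} with $j=N$.
\end{proof}

From now on we fix $K:=\max(3300,20C_0,1/\delta_0)$ and assume that $\ee_0\le1/(64K)$. In particular, $\sqrt\ee\ge12\ee$.

\begin{lemma}\label{L:basic}
{\rm(a)} If $t\in[t_{k-1},t_k]$ and $t\wedge(1-t)\ge K\ee$, then $\sigma_k^2\le(t\wedge(1-t))/100$.

{\rm(b)} For every stopping time $\alpha$ with values in $\{0,\dots,n\}$,
\begin{equation}\label{a4}
\E[S_\alpha\wedge1;T>\alpha,S_\alpha\ge6\ee]\le CP.
\end{equation}

{\rm(c)} If $t_k\ge K\ee$, then $\Pr(T>k)\le CP/\sqrt{t_k}$.
\end{lemma}
\begin{proof}
(a) Put $t':=t\wedge(1-t)$, so that $d_k^2\le t'+\sigma_k^2$. If $\sigma_k^2>t'/100$, then $d_k\le11\sigma_k$, and \eqref{a1} gives $\sigma_k^2\le33\ee$. Hence $t'<3300\ee$, a contradiction.

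(b) By the strong Markov property and monotonicity in $z$, it suffices to show that
\begin{equation}\label{a5}
\Pr(z+S_j-S_k>\gamma\text{ for }k\le j\le n)\ge cz,\qquad6\ee\le z\le1.
\end{equation}
We have $\sum_{j\ge1}\E[|X_j|;|X_j|>1]\le\ee$. So the event $\{|X_j|\le1\text{ for all }j>k\}$ has probability at least $1/2$. We work conditionally on this event. The increments remain independent, their means $\mu_j$ satisfy $\sum|\mu_j|\le2\ee$, and their variances sum to at most $2$.

Let $M_j:=z/2+\sum_{k<i\le j}(X_i-\mu_i)$. This martingale has increments bounded by $2$. Let $\tau$ and $\zeta$ be the first times when $M_j\le0$ and $M_j>1$, respectively. Since $z/2-2\ee\ge\gamma$, the event $\{\tau>n\}$ implies the event in \eqref{a5}. As $M_j\ind{\tau>j}$ is a non-negative submartingale, $e:=\E[M_n;\tau>n]\ge z/2$ and $\Pr(\zeta<\tau,\zeta\le n)\le e$. Using $M_\zeta\le3$, we get
\[
\E[M_n^2;\tau>n]\le e+\E[M_n^2;\zeta<\tau,\zeta\le n]\le e+(9+2)e.
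\]
By the Cauchy--Schwarz inequality, $\Pr(\tau>n)\ge e/12\ge z/24$.

(c) Since $d_j\le\sqrt{t_k}$ for $j\le k$, \eqref{BE} gives $\Pr(S_k>\sqrt{t_k})\ge1-\Phi(1)-C_0/K\ge1/10$. By Harris' inequality, $\Pr(T>k)\le10\,\Pr(T>k,S_k>\sqrt{t_k})$. Now apply \eqref{a4} with $\alpha=k$.
\end{proof}

\subsection{Estimates for the walk near the boundary.}
Let $\ix t:=\min\{k:t_k\ge t\}$, and let $\theta$ be the power of $2$ which lies in $[4K\ee,8K\ee)$. Put
\[
k_0:=\ix\theta,\qquad m:=\ix{1/2},\qquad k_1:=\ix{1-\theta}.
\]
For $\Delta\in\{\theta,2\theta,4\theta,\dots,1/4\}$ and $a\in\{\Delta,1-2\Delta\}$ we call
\[
W:=\{k:\ t_{k-1}\in[a,a+\Delta)\}
\]
a \emph{window}. It is \emph{early} if $a=\Delta$ and \emph{late} if $a=1-2\Delta$. The early windows partition $(k_0,m]$, and the late ones partition $(m,k_1]$. With each window we associate
\begin{gather*}
R:=\sqrt\Delta,\qquad A:=Pa^{-3/2},\qquad W^+:=\{j:\ t_{j-1}\in[a-\Delta/2,a+\Delta)\},\\
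i_1:=\ix{a/4},\qquad i_2:=\ix{a/2},\qquad i_3:=\ix{a-\Delta/2},\\
\mu:=\sum_{i_1<j\le i_2}\ell_j,\qquad b_*:=\ee+\mu/\sqrt a.
\end{gather*}
Note that $\gamma\le b_*\le2\ee/R\le R$. By Lemma~\ref{L:basic}(a), $W$ is not empty and, for $k\in W$ and $j\in W^+$,
\begin{equation}\label{b1}
\begin{gathered}
a/5\le t_{i_2}-t_{i_1}\le t_{i_2}\le a,\qquad0.4\Delta\le t_{k-1}-t_{i_3}\le1.5\Delta,\\
t_k\le a+1.02\Delta,\qquad d_j\le2R.
\end{gathered}
\end{equation}
For late windows we also have $s_{i_3}\le2.5\Delta$ and $t_{i_3}-t_{i_2}\ge1/10$.

For $w>0$ let
\[
G_{i,k}(w):=\{S_k-S_j<w\text{ for }i\le j\le k\}.
\]
This is the event that the walk started at $w$ with increments $-X_k,\dots,-X_{i+1}$ stays positive. For $k\in W$ define
\[
H_k(w):=\E\big[R+w+S_{i_3}-S_{k-1};\,G_{i_3,k-1}(w)\big].
\]
This function is non-decreasing, and $H_k(w)\le w+3R$ by \eqref{b1}.

\begin{lemma}\label{L:ball}
For every window $W$, every $k\in W$ and every $z\ge b_*$,
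\begin{equation}\label{b2}
\Pr(Z_{k-1}\le z,T\ge k)\le CAzH_k(3z).
\end{equation}
Moreover,
\begin{equation}\label{b3}
\Pr(T\in W)\le CA\Delta,\qquad\Pr(k_1<T\le n)\le C\ee P.
\end{equation}
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{b4}
\Pr(G_{i_2,i_3}(w))\le C(w+R)/\sqrt a,\qquad w>0.
\end{equation}
This is trivial for an early window, where $R=\sqrt a$. For a late window apply Lemma~\ref{L:dini} to $-X_{i_3},\dots,-X_{i_2+1}$ with $b=w+R$. Let $b'$ and $c'$ be the numbers which that lemma attaches to $-X_j$. Then
\[
d_j^2\le s_{j-1}=(t_{i_3}-t_{j-1})+s_{i_3}\le3.5\,b'^2,
\]
so $\lambda_j(c')\le2\ell_jb'/c'$ by \eqref{a1}. Hence $D\le2\ee/b^2\le1/K\le\delta_0$. Since $t_{i_3}-t_{i_2}\ge1/10$, \eqref{b4} follows.

Conditioning on $X_{i_3+1},\dots,X_{k-1}$ and using \eqref{b4}, we obtain
\[
\Pr(G_{i_2,k-1}(w))\le CH_k(w)/\sqrt a.
\]
On the event in \eqref{b2} we have $S_{k-1}-S_j<z+2\gamma\le3z$ for $1\le j\le k-1$. So this event is contained in
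\[
\{T>i_1\}\cap G_{i_2,k-1}(3z)\cap\{0<Z_{k-1}\le z\}.
\]
The first two of these events are independent of each other and of $S_{i_2}-S_{i_1}$. By \eqref{BE} and \eqref{b1}, the variable $S_{i_2}-S_{i_1}$ falls into any given interval of length $z$ with probability at most $C(z/\sqrt a+\mu/a)\le Cz/\sqrt a$. Also $\Pr(T>i_1)\le CP/\sqrt a$ by Lemma~\ref{L:basic}(c). Multiplying the three bounds gives \eqref{b2}.

In particular, the left-hand side of \eqref{b2} is at most $CAz^2$ for $z\ge R$. Let $k$ be the first element of $W$, and let $k'\ge k$ satisfy $t_{k'}-t_{k-1}\le2\Delta$. If $k\le T\le k'$, then $Z_{k-1}\le M+2\gamma$, where $M:=\max_{k\le j\le k'}|S_j-S_{k-1}|$ is independent of $X_1,\dots,X_{k-1}$. By Doob's inequality,
\[
\Pr(k\le T\le k')\le CA\,\E(M+2R)^2\le CA\Delta.
\]
Taking $k'=\max W$ gives the first bound in \eqref{b3}. Taking the late window with $\Delta=\theta$ and $k'=n$ gives the second.
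\end{proof}

\subsection{Estimates for the overshoot.}
For a window $W$ put
\[
Q_W:=\E\big[\min(1,|S_T|/R);\,T\in W\big].
\]

\begin{lemma}\label{L:over}
One has $\sum_Wa^{3/2}Q_W\le C\ee P$, where the sum is over all windows.
\end{lemma}
\begin{proof}
Fix a window. A \emph{scale} is a number $b=2^{-p}R\ge b_*$, where $p\ge0$ is an integer. For every scale $b$ divide $[a,a+\Delta)$ into $4^p$ half-open intervals of length $b^2$. Any two intervals so obtained are nested or disjoint. For an interval $I$ of scale $b$ put
\[
D(I):=\sum_{q\ge0:\ 2^qb\le2R}\ \frac1{2^{7q/4}b^2}
\sum_{j\in W^+:\ \operatorname{dist}(t_{j-1},I)\le4^qb^2}\lambda_j(2^{3q/4}b).
\]
Call $I$ \emph{bad} if $D(I)>\delta_0$. We write $b(I)$ for the scale of $I$.

We first estimate the total size of the bad intervals. For given $j$, $q$ and $b$, at most $4^{q+1}$ intervals of scale $b$ lie within distance $4^qb^2$ of $t_{j-1}$. The sum of all scales $b$ with $2^{3q/4}b<|X_j|$ and $2^qb\le2R$ is at most $2\cdot2^{-3q/4}(|X_j|\wedge2R)$. Therefore, by \eqref{a1} and \eqref{b1},
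\begin{align}
\sum_{I\text{ bad}}b(I)^3\le\frac1{\delta_0}\sum_Ib(I)^3D(I)
&\le C\sum_{j\in W^+}\sum_{q\ge0}2^{q/4}\,2^{-3q/4}\,\E[X_j^2(|X_j|\wedge2R)]\nonumber\\
&\le CR\sum_{j\in W^+}\ell_j.\label{c1}
\end{align}

For $k\in W$ let $\alpha_k$ be the scale of the largest bad interval containing $t_{k-1}$. If there is no such interval, put $\alpha_k:=b_*$. We claim that
\begin{equation}\label{c2}
\Pr(Z_{k-1}\le z,T\ge k)\le CAz^2\qquad\text{for all }z\ge\alpha_k.
\end{equation}
By \eqref{b2} it suffices to show that $H_k(3z)\le Cz$. This is clear if $3z\ge R$. Otherwise choose a scale $b\in[3z,6z)$. Since $b>\alpha_k$, the interval $I$ of scale $b$ which contains $t_{k-1}$ is not bad. Apply Lemma~\ref{L:dini} to $-X_{k-1},\dots,-X_{i_3+1}$ with this $b$. The accumulated variance at $-X_j$ equals $t_{k-1}-t_{j-1}$, which lies between $\operatorname{dist}(t_{j-1},I)$ and $1.5\Delta$. So every term of the sum $D$ in that lemma occurs in $D(I)$, and $D\le\delta_0$. The total variance is at least $0.4\Delta$, so the lemma gives $H_k(b)\le Cb$. This proves \eqref{c2}.

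We now split $RQ_W=\E[|S_T|\wedge R;T\in W]$ into three parts.

\emph{The event $|X_T|>\alpha_T$.} If $T=k$ and $|X_k|>\alpha_k\ge\gamma$, then $Z_{k-1}\le3|X_k|$ and $|S_k|\le2|X_k|$. Conditioning on $X_k$ and using \eqref{c2}, we bound this part by
\[
CA\sum_{k\in W}\E[X_k^2(|X_k|\wedge R)]\le CAR\sum_{k\in W}\ell_k.
\]

\emph{The event that $|X_T|\le\alpha_T$ and $t_{T-1}$ lies in no bad interval.} Here $|S_T|\le2b_*$. By \eqref{b3}, this part is at most $CAb_*\Delta$.

\emph{The event that $|X_T|\le\alpha_T$ and $t_{T-1}$ lies in a bad interval.} Let $I$ be a maximal bad interval, of scale $b$, which contains some of the points $t_{k-1}$. Let $k'$ and $k''$ be the first and the last $k$ with $t_{k-1}\in I$. Then $\alpha_k=b$ for $k'\le k\le k''$. Put
\[
M:=\max_{k'-1\le j\le k''-1}|S_j-S_{k'-1}|.
\]
This variable is independent of $X_1,\dots,X_{k'-1}$, and $\E M^2\le4b^2$ by Doob's inequality. If $k'\le T\le k''$ and $|X_T|\le b$, then $Z_{k'-1}\le M+3b$ and $|S_T|\le2b$. By \eqref{c2}, the contribution of $I$ is at most $CAb\,\E(M+3b)^2\le CAb^3$. We sum over $I$ with the help of \eqref{c1}.

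Altogether,
\[
a^{3/2}Q_W\le CP\Big(\ee R+\frac{\mu R}{\sqrt a}+\sum_{j\in W^+}\ell_j\Big).
\]
It remains to sum over the windows. We have $\sum_WR\le C$, and each $j$ belongs to at most four of the sets $W^+$. For early windows $R=\sqrt a$ and the ranges $(i_1,i_2]$ are disjoint, so the terms $\mu R/\sqrt a$ sum to at most $\ee$. For late windows $\mu R/\sqrt a\le2\ee R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
Fix $y\ge0$. For $0\le t\le2/3$ and real $z$ put
\[
u(t,z):=\Phi\Big(\frac{y+z}{\sqrt{1-t}}\Big)-\Phi\Big(\frac{y-z}{\sqrt{1-t}}\Big),\qquad v(t,z):=u(t,z)-2\ff(y)z.
\]
By Lemma~\ref{L:basic}(a), $t_m\le2/3$, and by Lemma~\ref{L:basic}(c), $\Pr(T>m)\le CP$.

\begin{lemma}\label{L:late}
One has
\begin{align}
\Pr(Z_n>y,T>n)&=\E[u(t_m,S_m);T>m]+O(\ee P),\label{d1}\\
E_n&=\E[S_m;T>m]+O(\ee P).\label{d2}
\end{align}
\end{lemma}
\begin{proof}
Define
\[
F_k(z):=\Pr(z-g_n+S_n-S_k>y)-\Pr(z-g_n+S_n-S_k<-y).
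\]
Then $F_k(S_k)$ is a martingale bounded by $1$, and $F_n(S_n)=\ind{Z_n>y}$ on $\{T>n\}$. By optional stopping,
\[
\Pr(Z_n>y,T>n)=\E[F_m(S_m);T>m]-\E[F_T(S_T);m<T\le n].
\]
By \eqref{BE}, $F_m(z)=u(t_m,z-g_n)+O(\ee)=u(t_m,z)+O(\ee)$ uniformly in $z$. So for \eqref{d1} it remains to estimate the last expectation. By \eqref{b3}, the event $\{k_1<T\le n\}$ contributes $O(\ee P)$.

Let $k$ belong to a late window $W$, so that $0.98\Delta\le s_k\le2\Delta$. Put $X_j':=X_j\ind{|X_j|\le R}$ for $j>k$. We have $\operatorname{Var}X_j'\ge\sigma_j^2-2\lambda_j(R)$, and $\lambda_j(R)\le2\ell_j$ by \eqref{a1}. Hence the total variance $w^2$ of these variables is at least $0.98\Delta-4\ee\ge\Delta/2$. Apply \eqref{BE} to the variables $X_j'-\E X_j'$. Removing the truncation costs at most $\sum_j\Pr(|X_j|>R)$, and removing the centring costs at most $CR^{-1}\sum_j\E[|X_j|;|X_j|>R]$. Thus
\[
\sup_z|\Pr(S_n-S_k\le z)-\Phi(z/w)|\le C\omega_W,\qquad
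\omega_W:=\sum_{j:\ s_{j-1}\le2\Delta}\E\min\Big(\frac{|X_j|}R,\frac{|X_j|^3}{R^3}\Big).
\]
By the symmetry of the normal law,
\[
|F_k(z)|\le C\big(\min(1,|z|/R)+\gamma/R+\omega_W\big).
\]
Since $a\ge1/2$ for late windows, \eqref{b3} gives
\[
\E[|F_T(S_T)|;m<T\le k_1]\le C\sum_{W\text{ late}}\big(Q_W+P\gamma R+P\Delta\omega_W\big).
\]
The first two terms sum to $O(\ee P)$ by Lemma~\ref{L:over}. As $R$ runs through a geometric progression,
\begin{align*}
\sum_{W\text{ late}}\Delta\omega_W
&\le\sum_j\E\sum_{R:\ 2R^2\ge s_{j-1}}\min\Big(|X_j|R,\frac{|X_j|^3}R\Big)\\
&\le C\sum_j\psi_j(\sqrt{s_{j-1}})\le C\ee.
\end{align*}
This proves \eqref{d1}.

Next, by optional stopping,
\[
E_n=\E[S_m;T>m]-\E[S_T;m<T\le n]-g_nP.
\]
By Lemma~\ref{L:over} and \eqref{b3}, $\E[|S_T|\wedge2;m<T\le n]\le C\ee P$. If $|S_T|>2$, then $|X_T|>1$ and $|S_T|\le2|X_T|$. So this event contributes at most $2\Pr(T>m)\sum_j\lambda_j(1)\le C\ee P$, and \eqref{d2} follows.
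\end{proof}

To treat the times up to $m$, introduce
\[
\nu:=k_0\wedge\inf\{k\ge0:S_k>\sqrt\ee/2\},\qquad\Omega_k:=\{\nu<k\le T\},\qquad\rho_k:=\sqrt{t_k\vee\theta}.
\]
The event $\Omega_k$ is determined by $X_1,\dots,X_{k-1}$. Clearly $\rho_k\ge d_k$ and $\rho_k\ge\sqrt\ee\ge12\gamma$. By Lemma~\ref{L:basic}(a), $t_{k_0}\le C\ee$. Parts (b) and (c) of that lemma give
\begin{equation}\label{d3}
\Pr(T>\nu)\le\Pr(T>k_0)+\Pr(T>\nu,S_\nu>\sqrt\ee/2)\le CP/\sqrt\ee.
\end{equation}
We deduce that
\begin{equation}\label{d4}
\Pr(\Omega_k)\le CP/\rho_k,\qquad1\le k\le n.
\end{equation}
For $k\le k_0$ this follows from \eqref{d3}. For $k_0<k\le m$ it follows from Lemma~\ref{L:basic}(c) and $t_k\le2t_{k-1}$. For $k>m$ it follows from $\Pr(T>m)\le CP$. Combining \eqref{d3} and \eqref{d4} with \eqref{a2} and \eqref{a4}, we also get
\begin{equation}\label{d5}
\E[|S_\nu|\wedge1;T>\nu]\le CP,\qquad\E[|S_{k-1}|\wedge1;\Omega_k]\le CP.
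\end{equation}
Finally, if $0\le k\le k_0$, $\nu\ge k$, $T\ge k$ and $X_k>\sqrt\ee$, then $S_k>\sqrt\ee/2$, and hence $\nu=k<T$. So, for functions $f$ of at most linear growth,
\begin{equation}\label{d6}
\E[f(X_\nu);T>\nu,X_\nu>\sqrt\ee]=\sum_{k=0}^{k_0}\Pr(\nu\ge k,T\ge k)\,\E[f(X_k);X_k>\sqrt\ee].
\end{equation}

\begin{lemma}\label{L:early}
One has $\E[v(t_m,S_m);T>m]=-\Gamma_n(y)+O(\ee P)$.
\end{lemma}
\begin{proof}
The function $v$ is odd in $z$ and satisfies
\[
v_t=-\tfrac12v_{zz},\qquad v(0,z)=-h_y(z),\qquad v_z(0,0)=0.
\]
Its $z$-derivatives of orders one to four are bounded uniformly in $t$, $y$ and $z$. In particular $|v_{zz}(t,z)|\le C(|z|\wedge1)$. Consequently,
\begin{equation}\label{d7}
\begin{gathered}
|v(t,z)-v(0,z)|\le Ct(|z|\wedge1),\qquad|v_z(0,z)|\le C(z^2\wedge1),\\
|v(0,z)|\le Cz^2(|z|\wedge1).
\end{gathered}
\end{equation}
Consider the Taylor remainder
\begin{align*}
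\Theta(t,z,\xi)&:=v(t,z+\xi)-v(t,z)-\xi v_z(t,z)-\tfrac12\xi^2v_{zz}(t,z)\\
&=\xi^2\int_0^1(1-w)\big(v_{zz}(t,z+w\xi)-v_{zz}(t,z)\big)dw.
\end{align*}
We have $\Theta(0,0,\xi)=v(0,\xi)$ and $|v_{zz}(t,z+w)-v_{zz}(0,w)|\le C(t+|z|\wedge1)$ for all real $w$. Hence
\begin{equation}\label{d8}
|\Theta(t,z,\xi)|\le C|\xi|^3,\qquad|\Theta(t,z,\xi)-v(0,\xi)|\le C\xi^2(t+|z|\wedge1).
\end{equation}

We start from the telescoping identity
\begin{multline}\label{d9}
\E[v(t_m,S_m);T>m]=\E[v(t_\nu,S_\nu);T>\nu]\\
+\sum_{k=1}^m\E\big[v(t_k,S_k)\ind{T>k}-v(t_{k-1},S_{k-1});\Omega_k\big].
\end{multline}

\emph{The first term.} By \eqref{d7} and \eqref{d5}, replacing $t_\nu$ by $0$ costs $O(\ee P)$. Put $S_{-1}:=0$. On $\{T>\nu\}$ we have $-\gamma\le S_{\nu-1}\le\sqrt\ee/2$ and $S_\nu\ge-\gamma$. If $X_\nu\le\sqrt\ee$, then $|v(0,S_\nu)|\le C\ee^{3/2}$, and this event contributes $O(\ee P)$ by \eqref{d3}. If $X_\nu>\sqrt\ee$, then $X_\nu/2\le S_\nu\le2X_\nu$, and
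\[
|v(0,S_\nu)-v(0,X_\nu)|\le C|S_{\nu-1}|(X_\nu^2\wedge1).
\]
Split according to whether $S_{\nu-1}<6\ee$. The expectation of the right-hand side over $\{T>\nu,X_\nu>\sqrt\ee\}$ is then at most
\[
C\ee\,\E[|S_\nu|\wedge1;T>\nu]+C\sum_{k=1}^{k_0}\sigma_k^2\,\E[S_{k-1}\wedge1;T>k-1,S_{k-1}\ge6\ee].
\]
This is $O(\ee P)$ by \eqref{d5}, \eqref{a4} and $t_{k_0}\le C\ee$. In view of \eqref{d6},
\begin{equation}\label{d10}
\E[v(t_\nu,S_\nu);T>\nu]=\sum_{k=0}^{k_0}\Pr(\nu\ge k,T\ge k)\,\E[v(0,X_k);X_k>\sqrt\ee]+O(\ee P).
\end{equation}

\emph{The sum.} By the heat equation,
\[
v(t_k,z)+\tfrac12\sigma_k^2v_{zz}(t_k,z)=v(t_{k-1},z)+O(\sigma_k^4),
\]
and $\sigma_k^4\le3\rho_k\ell_k$ by \eqref{a1}. Using \eqref{d4}, we see that the $k$th summand in \eqref{d9} equals $\E[J_k;\Omega_k]+O(\ell_kP)$, where
\[
J_k:=\Theta(t_k,S_{k-1},X_k)-v(t_k,S_k)\ind{T=k}.
\]
Write $z=S_{k-1}$ and $\xi=X_k$. We claim that, on $\Omega_k$,
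\begin{equation}\label{d11}
\big|J_k-v(0,\xi)\ind{\xi>\sqrt\ee}\big|\le C
\begin{cases}
|\xi|^3+\rho_k^2(|S_k|\wedge\rho_k)\ind{T=k},&|\xi|\le\rho_k,\\
\xi^2(\rho_k+|z|\wedge1),&|\xi|>\rho_k.
\end{cases}
\end{equation}
If $|\xi|\le\rho_k$, this follows from \eqref{d7} and \eqref{d8}, because $|S_k|\le2\rho_k$ on $\{T=k\}$. If $\xi>\rho_k$, then $T>k$ and $\xi>\sqrt\ee$, and the claim follows from \eqref{d8}.

Let $\xi<-\rho_k$. By \eqref{d8}, it suffices to bound $|v(0,\xi)-v(t_k,z+\xi)\ind{T=k}|$. If $T>k$, then $|\xi|\le z+\gamma$, so $|\xi|\le2z$ and $|v(0,\xi)|\le C\xi^2(z\wedge1)$. If $T=k$, then $|z|\le2|\xi|$, and \eqref{d7} gives
\[
|v(0,\xi)-v(t_k,z+\xi)|\le C\rho_k^2|\xi|+C|z|(\xi^2\wedge1)\le C\xi^2(\rho_k+|z|\wedge1).
\]
This proves \eqref{d11}.

Since $\rho_k\ge d_k$, we have $\E[|X_k|^3;|X_k|\le\rho_k]\le\rho_k\ell_k$ and $\lambda_k(\rho_k)\le\ell_k$. Take expectations in \eqref{d11} and use \eqref{d4} and \eqref{d5}. We find that the sum in \eqref{d9} differs from
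\[
\sum_{k=1}^m\Pr(\Omega_k)\,\E[v(0,X_k);X_k>\sqrt\ee]
\]
by at most
\[
C\ee P+C\,\E[\rho_T^2(|S_T|\wedge\rho_T);\nu<T\le m].
\]
In the last expectation, $\{T\le k_0\}$ contributes at most $C\ee^{3/2}\Pr(T>\nu)\le C\ee P$. An early window $W$ contributes at most $Ca^{3/2}Q_W$, because $\rho_k\le2R=2\sqrt a$ for $k\in W$. By Lemma~\ref{L:over}, the total error is $O(\ee P)$.

Now add \eqref{d10}, noting that $\Pr(\nu\ge k,T\ge k)+\Pr(\Omega_k)=\Pr(T\ge k)$. We obtain the terms of $-\Gamma_n(y)$ with $0\le k\le m$. By \eqref{i7}, the remaining terms sum in absolute value to at most $C\,\Pr(T>m)\sum_k\psi_k(1)\le C\ee P$.
\end{proof}

Since $u(t,z)=2\ff(y)z+v(t,z)$ and $2\ff(y)=\sqrt{2/\pi}\,e^{-y^2/2}$, Theorem~\ref{thm:main} follows from Lemmas~\ref{L:late} and~\ref{L:early}.

\subsection{Proofs of Corollaries~\ref{cor:bounded} and~\ref{cor:iff}.}
For Corollary~\ref{cor:bounded} take $\ee:=4(r_n+g_n^*)$. By \eqref{i6}, $L_n+g_n^*\le\ee$. Recall from \cite[Theorem 1]{DSW20} that $P\le4E_n$. If $\ee\le\ee_0$, then $r_n\le\sqrt\ee$, so $\Gamma_n\equiv0$ and the claim follows from \eqref{i8}. If $\ee>\ee_0$, it follows from $P\le4E_n$ alone.

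For Corollary~\ref{cor:iff} take $\ee:=L_n+g_n^*\to0$. We first show that
\begin{equation}\label{f1}
\sum_{k=1}^n\Pr(T\ge k)\,\E[X_k\wedge1;X_k>\sqrt\ee]\le CP.
\end{equation}
Write $\Pr(T\ge k)=\Pr(\nu\ge k,T\ge k)+\Pr(\Omega_k)$. By \eqref{d6} and \eqref{d5}, the first summands contribute at most $2\E[|S_\nu|\wedge1;T>\nu]\le CP$. By \eqref{a1},
\[
\E[X_k;X_k>\sqrt\ee]\le\lambda_k(\sqrt\ee)/\sqrt\ee\le\ell_k\rho_k/\ee.
\]
So, by \eqref{d4}, the second summands also contribute at most $CP$.

Theorem~\ref{thm:main} gives $P\sim\sqrt{2/\pi}\,E_n-\Gamma_n(0)$, and $\Gamma_n(0)\ge0$. This proves the bound for the upper limit, and shows that \eqref{i2} is equivalent to $\Gamma_n(0)=o(E_n)$. Let $\Sigma_n(\delta)$ be the sum in \eqref{i9}. For $\sqrt\ee\le\delta\le1$, \eqref{i7} and \eqref{f1} give
\[
c\delta^2\Sigma_n(\delta)\le\Gamma_n(0)\le C\delta^2P+C\Sigma_n(\delta).
\]
Since $P=O(E_n)$, the relation $\Gamma_n(0)=o(E_n)$ is equivalent to \eqref{i9}.

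Next, applying \eqref{i8} at $y$ and at $0$, we get
\[
\Pr(Z_n>y,T>n)-e^{-y^2/2}P=\sum_{k=1}^n\Pr(T\ge k)\,\E[f_y(X_k);X_k>\sqrt\ee]+O(\ee P),
\]
where
\[
f_y(z):=e^{-y^2/2}h_0(z)-h_y(z)=2e^{-y^2/2}\int_0^z(\cosh(yw)-1)\ff(w)\,dw.
\]
For $z\ge0$ we have $0\le f_y(z)\le C\min(z^3,1)$ and $f_1(z)\ge c\min(z^3,1)$. The lower bound shows that \eqref{i10} is necessary. The upper bound, together with \eqref{f1}, shows that it is sufficient.

\subsection{Proofs of Corollaries~\ref{cor:third} and~\ref{cor:iid}.}
Let $g_n^*=0$, so that $E_n=x+\E[|S_T|;T\le n]$. Put $Y:=S_n-x$. By Harris' inequality, $P\,\E S_n^+\le E_n$. By the Cauchy--Schwarz inequality and Rosenthal's bound $\E|Y|^3\le C(1+r)$,
\[
2\E S_n^+\ge\E|Y|\ge1/\E|Y|^3\ge c/(1+r).
\]
Hence
\begin{equation}\label{f2}
P\le C(1+r)\min(E_n,1).
\end{equation}
Also $0\le\Phi(y+x)-\Phi(y-x)\le x\wedge1$, and $\E[|S_T|;T\le n]\le\min(E_n,2)$ by Doob's inequality. These bounds prove Corollary~\ref{cor:third} when $4r>\ee_0$.

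If $4r\le\ee_0$, apply Theorem~\ref{thm:main} with $\ee=4r$. The term of $\Gamma_n(y)$ with $k=0$ differs from $h_y(x)$ by at most $Cx^3\ind{x\le\sqrt\ee}\le Cr\min(E_n,1)$. By \eqref{i7}, the other terms sum in absolute value to at most $Cr\sum_{k\ge1}\sigma_k^2\Pr(T\ge k)$. It therefore suffices to show that
\begin{equation}\label{f3}
\sum_{k=1}^n\sigma_k^2\,\Pr(T\ge k)\le\min(25E_n,1).
\end{equation}
The bound by $1$ is obvious. Let $f$ be the convex function with $f(0)=f'(0)=0$ and $f''=\mathbf1_{[-3,3]}$. Then $0\le f(z)\le3|z|$ and $\E f(z+X_k)\ge f(z)$ for all $z$. For $z\in[0,1]$,
\[
\E f(z+X_k)-f(z)\ge\tfrac12\E[X_k^2;|X_k|\le2]\ge\sigma_k^2/4.
\]
Consequently,
\[
\frac14\sum_{k=1}^n\sigma_k^2\,\Pr(T\ge k,S_{k-1}\le1)\le\E f(S_{T\wedge n})\le3\E|S_{T\wedge n}|\le6E_n.
\]
Since also $\Pr(T\ge k,S_{k-1}>1)\le\E[S_{k-1};T>k-1]\le E_n$, we obtain \eqref{f3}. This proves Corollary~\ref{cor:third}.

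For Corollary~\ref{cor:iid} apply Corollary~\ref{cor:third} to $X_{k,n}=\xi_k/\sqrt n$, with starting point $x/\sqrt n$ and $r=\beta/\sqrt n$. Put $e:=\E|U_{\tau_x}|/\sqrt n$, so that $E_n\le e$. Mogul'skii's inequality (\cite[Theorem 2]{Mog}, see also \cite{DTW26}) states that $\E|z+U_{\tau_z}|\le C\beta$ for all $z\ge0$. By the Markov property,
\[
n^{-1/2}\,\E[|x+U_{\tau_x}|;\tau_x>n]\le\min(e,CrP)\le Cr\min(e,1).
\]
The last step is clear for $r>1$, and follows from \eqref{f2} for $r\le1$. Finally, $\E|U_{\tau_x}|\ge x$ implies $\min(e,1)\le2\E|U_{\tau_x}|/(x+\sqrt n)$. This gives the first assertion. The second is its special case $x=0$; the bound for the conditional distribution is trivial unless $r$ is small.

\subsection{Calculations related to Examples~\ref{ex:rate} and~\ref{ex:weights}}\label{sec:ex}
In Example~\ref{ex:rate} put $\tilde U_k:=\eta_2+\dots+\eta_k$. For the zero boundary, $T_n>n$ if and only if $\eta_1=1$ and $1+\tilde U_k>0$ for all $k\le n$. By the reflection principle and Stirling's formula, the latter event has probability
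\[
p_n=\Pr(\tilde U_n\in\{0,1\})=\sqrt{\frac2{\pi n}}\,(1+O(1/n)).
\]
The expectation of $1+\tilde U_n$ over this event equals $1$, by optional stopping. Hence
\[
\Pr(T_n>n)=\frac{p_n}2,\qquad E_n=\frac{r_n}2\Big(1-\frac{p_n}2\Big),
\]
which gives \eqref{e1}. For the modified boundary the walk cannot be killed at the last step. So
\[
\Pr(T_n>n)=\frac{p_{n-1}}2,\qquad E_n=\frac{r_n}2\Big(1-\frac{p_{n-1}}2\Big)+g_n^*\Pr(T_n>n),
\]
which gives \eqref{e2}.

In Example~\ref{ex:weights}, as $N\to\infty$, the walk converges to a Brownian motion run for time $t$, followed by a jump $\pm\delta$ and by a Brownian motion run for time $s$. The quantities $\Pr(T_n>n)$ and $E_n$ converge to their counterparts for this process, by Donsker's theorem and uniform integrability.

Let $\ff_t$ be the $N(0,t)$ density and put $\Psi(z):=2\Phi(z)-1$. The density of the killed Brownian motion at time $t$ is $\ff_t(z-x)-\ff_t(z+x)$. After division by $x$ it tends, as $x\downarrow0$, to $f(z):=-2\ff_t'(z)$. Since $f$ and $\Psi$ are odd, dominated convergence gives
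\begin{align*}
\lim_{x\downarrow0}\lim_{N\to\infty}\frac{\Pr(T_n>n)}x
&=\frac12\int_{-\infty}^\infty f(z)\Psi\Big(\frac{z+\delta}{\sqrt s}\Big)dz
+\frac12\int_0^\delta f(z)\Psi\Big(\frac{\delta-z}{\sqrt s}\Big)dz,\\
\lim_{x\downarrow0}\lim_{N\to\infty}\frac{E_n}x&=1+\frac12\int_0^\delta f(z)(\delta-z)\,dz.
\end{align*}
Integration by parts shows that the first term in the first line equals $2\ff_{1-\delta^2}(\delta)=\sqrt{2/\pi}\,(1+O(\delta^4))$. Put $\kappa:=\frac1{12}\sqrt{2/\pi}\,t^{-3/2}$. As $\delta\to0$, the two limits are
\[
\sqrt{2/\pi}\,\big(1+\kappa(1-t)^{-1/2}\delta^3+O(\delta^4)\big)\qquad\text{and}\qquad1+\kappa\delta^3+O(\delta^4),
\]
with constants depending on $t$. This yields \eqref{e3}. The small steps contribute at most $4/\sqrt N$ to $L_n$. The step $X_{N+1,n}$ contributes $\delta^3/\sqrt{\min(t+\delta^2,1-t)}$, which gives the stated behaviour of $L_n$.

\end{document}
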